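\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\muSh}{\mu\mathit{Sh}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[A short proof of mirror symmetry for $M=\BC^n$, $W=z_1\cdots z_n$]{A short proof of mirror symmetry for the Landau-Ginzburg $A$-model $M=\BC^n$, $W=z_1\cdots z_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

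\begin{document}

\begin{abstract}
Nadler identified microlocal sheaves on a Lagrangian skeleton of the Landau-Ginzburg model $M=\BC^n$, $W=z_1\cdots z_n$ with coherent complexes on a generic hyperplane in $\BP^{n-1}$. We give a short proof. It rests on the observation that the skeleton lies in the graph of a Lipschitz function, which lets us replace it by its intersection with a half-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Nadler~\cite{N}, which computes the $A$-model of $M=\BC^n$ with superpotential $W=z_1\cdots z_n$. The difficulty is that the Lagrangian skeleton is very singular at the origin. We show that its microlocal sheaves can be computed on a half-space that misses the origin, where the answer is Beilinson's quiver. There are three lines of earlier work to mention.

\smallskip

{\em (1) Microlocal sheaves.} The proof in~\cite{N}, which followed a combinatorial treatment of $n=3$ in~\cite{N3}, constructs a twisted convolution action, adjoints to restriction and a spherical pair, and then applies the Barr-Beck theorem. We need none of these. We know of no other proof in all dimensions; later work such as~\cite{Ga} takes the result as input. From~\cite{N} we take the definitions, the use of polar coordinates, and the idea that the mirror hyperplane is generic because microlocal sheaves vanish along a free boundary. We assume none of its results.

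\smallskip

{\em (2) Fukaya categories.} The Floer-theoretic counterpart is treated by Abouzaid-Auroux~\cite{AA}. The $A$-model Kn\"orrer periodicity of~\cite{AAK,J} compares a superpotential $z_nf$ with a fiber of $f$. Theorem~\ref{intro half} below is a statement of the same kind, though its proof is independent.

\smallskip

{\em (3) Toric mirror symmetry.} The coherent-constructible correspondence is due to \cite{Bo,FLTZ,Tr,Ku}. We need an explicit form of it for projective space, and include a proof by Zhou's method of corepresenting stalks~\cite{Z}.

\subsection{Main result}

Write $z_a=x_a+iy_a=r_ae^{i\theta_a}$ and $r_{\min}=\min_a r_a$. The skeleton is
$$
L=\{z\in M \mid W(z)\in\BR_{\geq 0},\ \text{and } \theta_a=0 \text{ whenever } r_a>r_{\min}\}.
$$
Set $M^\times=(\BC^\times)^n$ and $L^\times=L\cap M^\times$. Fix a field $k$. Let $\muSh_L(M)$ and $\muSh_{L^\times}(M^\times)$ be the dg categories of microlocal sheaves defined in~\cite{N} and recalled in Section~\ref{ss micro}, and let $J^*$ be the restriction from the first to the second. Write $\Coh$ for the bounded dg category of coherent complexes. Give $\BP^{n-1}$ homogeneous coordinates $w_a$, and let $i:\BP^{n-2}\to\BP^{n-1}$ be the hyperplane $w_1+\cdots+w_n=0$.

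\begin{thm}[Nadler]\label{intro main}
There are equivalences making the following square commute:
$$
\xymatrix{
\muSh_L(M)\ar[r]^-\sim\ar[d]_-{J^*} & \Coh(\BP^{n-2})\ar[d]^-{i_*}\\
\muSh_{L^\times}(M^\times)\ar[r]^-\sim & \Coh(\BP^{n-1})
}
$$
\end{thm}

We deduce it from the following statement, which appears to be new.

\begin{thm}\label{intro half}
Restriction $\muSh_L(M)\to\muSh_L(\{x_n<0\})$ is an equivalence.
\end{thm}

\subsection{Sketch of arguments}

On $L$, the coordinate $y_n$ is a Lipschitz function of $z_1,\ldots,z_{n-1}$. By the standard bound on the singular support of $\muhom$, morphisms therefore propagate in the direction of $x_n$. So restriction to $\{x_n<0\}$ is fully faithful.

In this half-space, $L$ is the product of a plane with the toric skeleton mirror to $\BP^{n-2}$. Its microlocal sheaves are thus modules over the Beilinson quiver. One explicit generating function produces objects of $\muSh_L(M)$ that restrict to the simple modules, which gives essential surjectivity.

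Finally, on the mirror side, passing from $M^\times$ to the half-space is pushforward along the projection of $\BP^{n-1}$ from a point. Since $J^*$ is a section of this functor, it must be pushforward to a hyperplane.

\subsection{Low-dimensional cases}

When $n=1$, the skeleton is $\BR_{\geq0}$ and misses the half-space. Full faithfulness then says $\muSh_L(M)=0$. The opposite half-space $\{x_1>0\}$ carries nonzero objects, so essential surjectivity is not a formal consequence of the Lipschitz property.

When $n=3$, the calculation takes place on a circle with two oppositely cooriented marked points. This gives the Kronecker quiver, and hence $\Coh(\BP^1)$.

\section{Geometry of the skeleton}

\subsection{Preliminaries}\label{ss prelim}

Set $S^1=\BR/2\pi\BZ$ and $T=(S^1)^n$. For $d\geq1$ and $\beta\in\BR$, let $T_{d,\beta}\subset(S^1)^d$ be the torus $\sum\theta_a=\beta$, and set
$$
\Lambda_{d,\beta}=\Big\{\big(\theta,\textstyle\sum\nu_a\,d\theta_a\big)\ \Big|\ \nu_a\geq0,\ \text{and }\nu_a=0\text{ if }\theta_a\neq0\Big\}\subset T^*T_{d,\beta}.
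$$
We abbreviate $T^\circ=T_{n,0}$ and $\Lambda_\Sigma=\Lambda_{n,0}$. Taking angles gives a map $\arg:L^\times\to T^\circ$.

The skeleton contains the orthant $\BR^n_{\geq0}$, and $L\setminus L^\times$ is the boundary of this orthant. We will use two families of smooth connected open subsets of $L$:
\begin{align*}
L_j&=\{(re^{i\tau_1},\ldots,re^{i\tau_n})\mid r>0,\ 0<\tau_a<2\pi,\ \textstyle\sum\tau_a=2\pi j\}, && 1\leq j\leq n-1,\\
R_a&=\{z\in\BR^n_{>0}\mid z_a<z_b\text{ for all }b\neq a\}, && 1\leq a\leq n.
\end{align*}

Give $M\times\BR$ the contact form $ds+\frac12\sum r_a^2\,d\theta_a$. It has two charts in cosphere bundles. Let $Z=\BR^n\times\BR$, write $(x,t;\xi,\eta)$ for points of $T^*Z$, and let $\Omega=\{\eta>0\}$. The {\em Cartesian chart} is
$$
M\times\BR\xrightarrow{\ \sim\ }\Omega/\BR_{>0},\qquad (z,s)\mapsto(x,\ s+\tfrac12x\cdot y;\ [-y,1]).
$$
We thus regard $z=x-i\xi/\eta$ as a function on $\Omega$. The Legendrian $L\times\{0\}$ corresponds to the conic Lagrangian
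$$
\Lambda=\{(x,\tfrac12x\cdot y;-\eta y,\eta)\mid x+iy\in L,\ \eta>0\}\simeq L\times\BR_{>0}.
$$
The {\em polar chart} is the open embedding of $M^\times\times\BR$ in the cosphere bundle of $T\times\BR$ given by
$$
(z,s)\mapsto(\theta,s;\ [r_1^2/2,\ldots,r_n^2/2,1]).
$$
Writing $r_a^2=r_{\min}^2+(r_a^2-r_{\min}^2)$, we see that in this chart $L^\times\times\{0\}$ corresponds to
\begin{equation}\label{eq polar}
\{(\theta,0;\sigma,\eta)\mid\theta\in T^\circ,\ \sigma|_{T^\circ}\in\Lambda_\Sigma,\ \min_a\sigma_a>0,\ \eta>0\}.
\end{equation}

\subsection{A Lipschitz graph}

\begin{lemma}\label{lem lip}
There is a Lipschitz function $f:\BC^{n-1}\to\BR$ such that $y_n=f(z_1,\ldots,z_{n-1})$ on $L$.
\end{lemma}

\begin{proof}
For $n=1$, take $f=0$. Otherwise let $\rho=\min_{a<n}r_a$, and set
$$
f=-\rho\sin(\theta_1+\cdots+\theta_{n-1}),
$$
with $f=0$ where $\rho=0$. This is continuous. Away from the coordinate hyperplanes it is locally $n$-Lipschitz, because $\rho$ is $1$-Lipschitz and $\rho\,|d\theta_a|\leq1$. A generic segment misses these hyperplanes, so $f$ is $n$-Lipschitz.

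On the orthant, $y_n$ and $f$ both vanish. At any other point of $L$, the angles are defined and sum to zero, so at least two are nonzero. Hence $\rho=r_{\min}$. Either $\theta_n=0$ or $r_n=r_{\min}$, and in both cases $y_n=\rho\sin\theta_n=f$.
\end{proof}

\subsection{A generating function}

The next function generates the union of the rays $\BR_{\geq0}$ and $e^{i\tau}\BR_{\geq0}$ in $\BC$. For $0<\tau<2\pi$ and $x,u,v\in\BR$, set $c=\cot(\tau/2)$ and $v_-=\min(v,0)$, and define the $C^1$ function
$$
\phi(\tau,x,u,v)=2u(x-v)-c\,(u^2+v_-^2).
$$

\begin{lemma}\label{lem gf}
At a point where $\partial_u\phi=\partial_v\phi=0$, set $y=\partial_x\phi$ and $z=x+iy$. Then $\phi=xy/2$. Moreover, either $z\in e^{i\tau}\BR_{\geq0}$ and $\partial_\tau\phi=|z|^2/2$, or $z\in\BR_{\geq0}$ and $\partial_\tau\phi=0$.
\end{lemma}

\begin{proof}
The first claim is Euler's identity, since $\phi$ is positively homogeneous of degree two in $(x,u,v)$. The critical equations are $x=v+cu$ and $u=-cv_-$. We also have $y=2u$ and $\partial_\tau\phi=\frac12(1+c^2)(u^2+v_-^2)$. If $v\geq0$, then $u=0$, $z=v$ and $\partial_\tau\phi=0$. If $v<0$, then $z=|v|(c+i)^2$ has argument $\tau$, and $\partial_\tau\phi=\frac12(1+c^2)^2v^2=|z|^2/2$.
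\end{proof}

\section{Landau-Ginzburg $A$-model}

\subsection{Microlocal sheaves}\label{ss micro}

For a real analytic manifold $Y$, let $\Sh(Y)$ be the dg category of constructible complexes of $k$-vector spaces. All functors are derived, and $\ssupp$ denotes singular support. Let $\muSh$ be the sheaf of dg categories on $T^*Y$ obtained by microlocalizing $\Sh(Y)$. A subscript $\Xi$ restricts the singular support to a conic Lagrangian $\Xi$. For $U\subset Y$ open, $\muSh_\Xi(T^*U)=\Sh_\Xi(U)$.

For $U$ open in $M$ or in $L$, we define $\muSh_L(U)$ to be the sections of $\muSh_\Lambda$ over the locus $z\in U$. The two categories in Theorem~\ref{intro main} are the cases $U=M$ and $U=M^\times$.

Besides elementary facts from~\cite{KS}, we use the following general results.

\smallskip

{\em (M1) Morphisms} \cite[Theorem 6.1.2, Corollary 6.4.3]{KS}. The sheaf of morphisms between objects $F,G$ of $\muSh_\Xi$ is $\muhom(F,G)$, which is supported on $\Xi$. Under the symplectic identification of covectors with vectors,
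$$
\ssupp(\muhom(F,G))\subset C(\Xi,\Xi).
$$
Here $C(\Xi,\Xi)$ consists of the limits of $c_l(p_l-p_l')$, where $c_l>0$ and $p_l,p_l'\in\Xi$ converge to a common point.

If a smooth function $h$ vanishes on $\Xi$, then $dh$ kills $C(\Xi,\Xi)$. So $\muhom(F,G)$ is locally constant along the Hamiltonian flow of $h$, by \cite[Proposition 5.4.5]{KS}. In particular, it is locally constant on the smooth locus of $\Xi$.

\smallskip

{\em (M2) Estimates.} Let $Y$ be open in a vector space.
\begin{enumerate}
\item[(a)] Let $\pi:Y\times\BR^N\to Y$ be the projection. Each point of $\ssupp(\pi_!F)$ is the limit of the $T^*Y$-components of a sequence in $\ssupp(F)$ whose covector components along $\BR^N$ tend to zero \cite[Lemma 3.3]{Ta}, \cite[Theorem 1.16]{GS}.
\item[(b)] Let $\iota:O\to Y$ be the inclusion of an open convex polyhedron. Each point of $\ssupp(\iota_*F)$ is a limit of sums $p_l+\nu_l$, where $p_l\in\ssupp(F)$ and $\nu_l$ is an inward conormal to $O$ at the limiting base point, possibly zero. The same holds for $\iota_!F$ with outward conormals, and for $F\otimes k_H$ with conormals to $H$ when $H$ is a hyperplane \cite[Theorem 6.3.1, Corollary 6.4.5]{KS}.
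\end{enumerate}

\smallskip

{\em (M3) Contact transformations} \cite[Theorem 7.2.1]{KS}. Let $\chi:\Omega''\to\Omega'$ be a homogeneous symplectomorphism between conic open subsets of $T^*Y''$ and $T^*Y'$, and let $K\in\Sh(Y'\times Y'')$. Apply the antipodal map to $T^*Y''$. Suppose that every point of $\ssupp(K)$ lying over $\Omega'$ or over $\Omega''$ belongs to the graph of $\chi$, and that $k\to\muhom(K,K)$ is an isomorphism on this graph. Then $\muhom(K\circ G,K\circ G)\simeq\chi_*\muhom(G,G)$ on $\Omega'$, for all $G\in\Sh(Y'')$.

\smallskip

{\em (M4) Change of chart} \cite{Sh}, \cite[Theorem 1.1]{NS}. The tangent spaces to the cospheres form a Lagrangian subbundle of the contact distribution of a cosphere bundle. Let $\chi$ be an analytic cooriented contactomorphism between open subsets of cosphere bundles that matches these subbundles up to homotopy. Then $\chi$ lifts to an equivalence of the sheaves $\muSh$. Locally it is a quantized contact transformation, so it preserves supports.

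\smallskip

{\em (M5) Stabilization} \cite[Sections 4.4 and 6.6]{KS}. Let $Y\subset Y'$ be a closed submanifold, and let $\varrho:T^*Y'|_Y\to T^*Y$ be the restriction of covectors. Then pushforward induces an equivalence $\varrho^{-1}\muSh_\Xi\simeq\muSh_{\varrho^{-1}\Xi}$. (Essential surjectivity at a covector conormal to $Y$ is \cite[Proposition 6.6.1]{KS}. At other covectors, a Legendre transform in the normal variables turns it into \cite[Proposition 6.6.2]{KS}.)

\subsection{Nearby category}

\begin{prop}\label{prop nearby}
For open $U\subset T^\circ$, there are equivalences $\muSh_L(\arg^{-1}U)\simeq\Sh_{\Lambda_\Sigma}(U)$, compatible with restriction. They match singular supports under $z\mapsto(\theta,\frac12\sum r_a^2\,d\theta_a)$.
\end{prop}

\begin{proof}
Compare the two charts over the neighborhood $\{W\notin\BR_{\leq0}\}$ of $L^\times$, which retracts onto $T^\circ$. Their Lagrangian subbundles are $i\BR^n$ and $\operatorname{diag}(e^{i\theta_a})\BR^n$. The map $\operatorname{diag}(e^{i\theta_a}):T^\circ\to SU(n)$ is a pointwise product of $n-1$ loops in a simply connected group, so it is null-homotopic. Hence the subbundles are homotopic, and by (M4) we may work in the polar chart.

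Now apply (M5) to $T^\circ\times\{0\}\subset T\times\BR$. The set \eqref{eq polar} is open in $\varrho^{-1}\Lambda_\Sigma$, and is a trivial bundle over $\Lambda_\Sigma$ with contractible fiber $\BR_{>0}^2$. Taking sections gives the claim.
\end{proof}

\subsection{Restriction to a half-space}

\begin{prop}\label{prop ff}
\textup{(1)} Restriction $\muSh_L(M)\to\muSh_L(\{x_n<0\})$ is fully faithful.

\textup{(2)} Every object of $\muSh_L(M)$ vanishes on $R_1,\ldots,R_n$.
\end{prop}

\begin{proof}
Let $F,G\in\muSh_L(M)$ and $\cH=\muhom(F,G)$. By Lemma~\ref{lem lip}, on $\Lambda$ the coordinate $\xi_n=-\eta y_n$ is a locally Lipschitz function of the other coordinates. So $C(\Lambda,\Lambda)$ does not contain $\pm\partial_{\xi_n}$, and by (M1) the covector $dx_n$ lies nowhere in $\ssupp(\cH)$. The same holds for every index, by symmetry. The definition of singular support now gives
\begin{equation}\label{eq vanish}
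(\Gamma_{\{x_a\geq0\}}\cH)_p=0\qquad\text{whenever }x_a(p)=0.
\end{equation}

(1) The function $x\cdot\xi+2t\eta$ vanishes on $\Lambda$, and its Hamiltonian flow rescales $z$. Also $\cH$ is conic in the cotangent fibers. By (M1), $\cH$ is therefore pulled back from a conic sheaf on $L\subset\BC^n$, and so is $\Gamma_{\{x_n\geq0\}}\cH$. The global sections of a conic sheaf equal its stalk at the origin, so \eqref{eq vanish} gives $\Gamma_{\{x_n\geq0\}}(\Omega,\cH)=0$. This complex is the fiber of the restriction map on $\Hom(F,G)$.

(2) Take $G=F$. Consider the point with $z_a=0$ and all other coordinates equal to $1$. Near it, $L$ is the half-space $\{x_a\geq0\}$ of $\BR^n$, with interior in $R_a$. There $\cH=\Gamma_{\{x_a\geq0\}}\cH$, so by \eqref{eq vanish} the identity of $F$ vanishes near this point. Since $\cH$ is locally constant on the connected set $R_a$, it vanishes on all of $R_a$, and so does $F$.
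\end{proof}

\subsection{Generators}

Set $\Phi=\sum_a\phi(\tau_a,x_a,u_a,v_a)$. Let $\pi$ be the projection forgetting $(u,v)\in\BR^{2n}$, and define
$$
K^\circ=\pi_!\,k_{\{t\geq\Phi\}}\qquad\text{on }(0,2\pi)^n\times Z.
$$
Extend $K^\circ$ to a sheaf $K$ on $\BR^n\times Z$, first by $*$-pushforward across the faces $\tau_a=0$, and then by zero across the faces $\tau_a=2\pi$. It is constructible, because $\{t\geq\Phi\}$ is subanalytic in $\BR^n\times Z\times(\BR\BP^1)^{2n}$. We write covectors with $\eta>0$ in the form $\eta\,(dt-y\cdot dx-\lambda\cdot d\tau)$.

\begin{lemma}\label{lem kernel}
We have $\eta\geq0$ on $\ssupp(K)$. At a point of $\ssupp(K)$ with $\eta>0$, we have $\tau\in[0,2\pi]^n$ and $t=\frac12x\cdot y$, and each index $a$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $z_a\in e^{i\tau_a}\BR_{\geq0}$ and $\lambda_a=r_a^2/2$;
\item[(ii)] $z_a\in\BR_{\geq0}$ and $\lambda_a=0$;
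\item[(iii)] $z_a\in\BR_{\geq0}$, $\tau_a\in\{0,2\pi\}$ and $\lambda_a\leq r_a^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero covectors in $\ssupp(k_{\{t\geq\Phi\}})$ are the positive multiples of $dt-d\Phi$ along $t=\Phi$. The inequality $\eta\geq0$ persists under the estimates (M2).

By (M2a), a point of $\ssupp(K^\circ)$ with $\eta>0$ comes from a sequence along which $\tau$, $x$ and $\partial_x\Phi=2u$ converge, while $\partial_u\Phi$ and $\partial_v\Phi$ tend to zero. Since $\partial_{u_a}\Phi=2(x_a-v_a-c_au_a)$, the variable $v$ converges too. So the point comes from a critical point, and Lemma~\ref{lem gf} gives $t=\frac12x\cdot y$ and (i) or (ii).

By (M2b), each of the two extensions adds nonnegative multiples of $d\tau_a$ and then takes limits. Only indices with limiting value $\tau_a\in\{0,2\pi\}$ are affected. For these, both rays tend to $\BR_{\geq0}$ and the inequality $\lambda_a\leq r_a^2/2$ is preserved, which gives (iii). For the other indices, (i) and (ii) pass to the limit.
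\end{proof}

For $1\leq j\leq n-1$, let $H_j\subset\BR^n$ be the hyperplane $\sum\tau_a=2\pi j$. Let $E_j\in\Sh(Z)$ be the pushforward of $K\otimes k_{H_j\times Z}$ along $\tau$. This pushforward is proper on the support.

\begin{prop}\label{prop gen}
The sheaf $E_j$ defines an object of $\muSh_L(M)$. Its restriction to $L_j$ has endomorphism complex $k$, and its restriction to $L_{j'}$ vanishes for $j'\neq j$.
\end{prop}

\begin{proof}
Take a point of $\ssupp(E_j)\cap\Omega$. By properness and (M2b), its coordinates $(z,t)$ are limits along a sequence in $\ssupp(K)$ for which $\tau$ converges to a point of $H_j$ and all differences $\lambda_a-\lambda_b$ tend to zero. In particular $t=\frac12x\cdot y$. Pass to a subsequence so that each index stays in one case of Lemma~\ref{lem kernel}, and all $\lambda_a$ tend to a common $\ell\in[-\infty,\infty)$.

If $\ell\leq0$, then case (i) forces $z_a=0$ in the limit, so $z\in\BR^n_{\geq0}\subset L$. If $\ell>0$, then case (ii) does not occur. So $\theta_a\equiv\tau_a$ and $r_a^2\geq2\ell$ for all $a$, with equality whenever $\theta_a\neq0$. Since $\tau\in H_j$, we again have $z\in L$. Thus $\ssupp(E_j)\cap\Omega\subset\Lambda$.

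For the second assertion we apply (M3) to the kernel $\tilde K$ obtained by pulling back $K$ along $(x,t,\tau,s)\mapsto(\tau,x,t-s)$. It satisfies $E_j=\tilde K\circ k_{H_j\times\{0\}}$. Let $\Omega'\subset\Omega$ be the locus where no $z_a$ lies in $\BR_{\geq0}$, and let
$$
\Omega''=\{(\tau,s;\eta\lambda,\eta)\mid 0<\tau_a<2\pi,\ \lambda_a>0,\ \eta>0\}.
$$
Let $\chi:\Omega''\to\Omega'$ be the passage from the polar to the Cartesian chart, so that $z_a=\sqrt{2\lambda_a}\,e^{i\tau_a}$. Over $\Omega'$ or $\Omega''$, only case (i) can occur. So there $\ssupp(\tilde K)$ lies in the graph of $\chi$.

This graph is smooth and connected, so by (M1) the condition on $\muhom(\tilde K,\tilde K)$ can be checked at one point. Work near $\tau=(\pi,\ldots,\pi)$ with all $x_a<0$. There $\ssupp(K)\cap\{\eta>0\}$ is conormal to the hypersurface $t=\frac12\sum x_a^2\tan\tau_a$, and off the hypersurface $K$ is locally constant in $t$. So the microlocal stalk of $K$ is the fiber of the map from its stalk on the hypersurface to its stalk just below. At $\tau=(\pi,\ldots,\pi)$ we have $\Phi=2u\cdot(x-v)$. Closed half-spaces have no compactly supported cohomology, so only $v=x$ contributes, and $K$ restricts to $k_{\{t\geq0\}}[-n]$. The microlocal stalk therefore has rank one, as required.

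By (M3), on $\Omega'$ the sheaf $\muhom(E_j,E_j)$ is the rank one constant sheaf on the image under $\chi$ of the conormal bundle of $H_j\times\{0\}$. This image is the part of $\Lambda$ over the contractible set $L_j$. Since every $L_{j'}$ lies under $\Omega'$, the assertion follows.
\end{proof}

\section{Mirror symmetry}

\subsection{Projective space}

Fix $d$ and $\beta$. Let $A\subset\BR^d$ be the hyperplane $\sum\tau_a=\beta$, and let $q:A\to T_{d,\beta}$ be the covering map. We denote a sheaf on $T_{d,\beta}$ and its pullback to $A$ by the same letter. For $b\in\BR^d$ and $m\in\BZ^d$, set $|m|=\sum m_a$ and
\begin{gather*}
U(b)=\{\tau\in A\mid\tau_a<b_a\text{ for all }a\},\qquad U_m=U(2\pi(1-m_1),\ldots,2\pi(1-m_d)),\\
C_m=\{\tau\in A\mid-2\pi m_a\leq\tau_a<2\pi(1-m_a)\text{ for all }a\}.
\end{gather*}
The sets $C_m$ partition $A$. The set $C_m$ is nonempty exactly when $j=|m|$ satisfies $0\leq\beta+2\pi j<2\pi d$. We call these $d$ consecutive integers $j$ the {\em window}. A point of $C_m$ lies in $U_{m'}$ if and only if $m'_a\leq m_a$ for all $a$.

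\begin{lemma}\label{lem stalk}
Let $G\in\Sh_{\Lambda_{d,\beta}}(T_{d,\beta})$ and $\tau\in C_m$. If $\tau\in U(b)\subset U_m$, then $\Gamma(U(b),G)\to G_\tau$ is an isomorphism.
\end{lemma}

\begin{proof}
Shrink the open simplex $U(b)$ linearly to $\tau$. The facets of the smaller simplices lie on hyperplanes where the corresponding coordinate is not in $2\pi\BZ$. So at a boundary point, the outward conormal cone and the fiber of $\Lambda_{d,\beta}$ are positively spanned by disjoint sets of the $d\tau_a$. The only relation among these covectors is $\sum d\tau_a=0$, so the two cones meet only at zero. Now apply the non-characteristic deformation lemma \cite[Proposition 2.7.2, Corollary 5.4.9]{KS}.
\end{proof}

For $j=|m|$ in the window, set $V_j(G)=\Gamma(U_m,G)$. With $e_a$ the coordinate vectors, the inclusions $U_{m+e_a}\subset U_m$ give commuting maps $w_a:V_j(G)\to V_{j+1}(G)$.

\begin{prop}\label{prop ccc}
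There is an equivalence $\Sh_{\Lambda_{d,\beta}}(T_{d,\beta})\simeq\Coh(\BP^{d-1})$, written $G\mapsto\cG$, such that $V_j(G)\simeq\Gamma(\BP^{d-1},\cG(j))$ for $j$ in the window, compatibly with the $w_a$.
\end{prop}

\begin{proof}
The sheaf $P_j=q_!k_{U_m}$ has singular support in $\Lambda_{d,\beta}$, and corepresents $V_j$. By Lemma~\ref{lem stalk}, $\Hom(P_j,P_{j'})$ is the stalk of $P_{j'}$ at a point of $C_m$. It has a basis in degree zero given by the inclusions $U_m\subset U_{m'}$ with $|m'|=j'$, that is, by the monomials $w^{m-m'}$. Composition is multiplication. So the $P_j$ form a strong exceptional collection with the same algebra as the $\cO(-j)$. The first collection is full because it corepresents all stalks, and the second is full by Beilinson's theorem~\cite{Be}.
\end{proof}

Both categories are thus equivalent to the category of diagrams $(V_j,w_a)$ of perfect complexes, indexed by the window. By filtering in $j$, we see that it is generated under shifts and cones by the {\em simple} diagrams, which have one $V_j=k$ and all others zero.

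\begin{lemma}\label{lem point}
Let $(d,\beta)=(n,0)$, and fix $a$. Suppose $\ssupp(G)$ misses the open cone in $T^*_0T^\circ$ spanned by the $d\theta_b$ with $b\neq a$. Then the coordinate point $[e_a]\in\BP^{n-1}$ is not in the support of $\cG$.
\end{lemma}

\begin{proof}
The window is $0\leq j\leq n-1$. By the Koszul resolution, $\Hom(\cO_{[e_a]},\cG)$ is the total fiber of the cube $I\mapsto\Gamma(U_{e_I},G)$, where $I$ runs over sets of indices not containing $a$, and $e_I=\sum_{b\in I}e_b$. We have $U_{e_I}=U_0\cap\{\tau_b<0\text{ for }b\in I\}$. So by Mayer-Vietoris the total fiber is $\Gamma_Q(U_0,G)$, where $Q=\{\tau_b\geq0\text{ for }b\neq a\}$.

Each $C_{e_I}$ has the origin in its closure. By Lemma~\ref{lem stalk}, the cube is therefore unchanged when we shrink $U_0$ linearly toward the origin. So we may assume $G$ is conic. Then $\Gamma_Q(G)$ is the complex of sections of the Fourier-Sato transform of $G$ over the open cone in the statement. This transform is supported on $\ssupp(G)\cap T^*_0T^\circ$, so the complex vanishes \cite[Propositions 3.7.12 and 5.5.5]{KS}.
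\end{proof}

\subsection{Proofs of the theorems}

Propositions~\ref{prop nearby} and~\ref{prop ccc} give
$$
\muSh_{L^\times}(M^\times)\simeq\Sh_{\Lambda_\Sigma}(T^\circ)\simeq\Coh(\BP^{n-1}),
$$
and we identify these categories from now on. For $n=1$, Proposition~\ref{prop ff} gives $\muSh_L(M)=0$, and both theorems follow. Assume $n\geq2$.

\begin{proof}[Proof of Theorem~\ref{intro half}]
Let $T'=\{\cos\theta_n<0\}\subset T^\circ$, so that $L\cap\{x_n<0\}=\arg^{-1}T'$. Let $S=\{\theta_n=\pi\}\subset T'$, which is a copy of $T_{n-1,-\pi}$.

Objects of $\Sh_{\Lambda_\Sigma}(T')$ are constructible for the stratification by the hypersurfaces $\theta_a=0$. At most $n-2$ of these pass through any point of $T'$, and any $n-1$ of the $d\theta_a$ are independent. So the proper map $\theta_n:T'\to(\pi/2,3\pi/2)$ is submersive on each stratum. By Thom's isotopy lemma, $T'$ is the product of $S$ with an interval as a stratified space. Hence restriction to $S$ is fully faithful. It is also non-characteristic, so it produces sheaves with singular support in $\Lambda_{n-1,-\pi}$. With Proposition~\ref{prop ff}, we obtain fully faithful functors
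$$
\muSh_L(M)\longrightarrow\muSh_L(\{x_n<0\})\longrightarrow\Sh_{\Lambda_{n-1,-\pi}}(S)\simeq\Coh(\BP^{n-2}).
$$
Call the composition $\Psi$.

The window for $S$ is $1\leq j\leq n-1$. If $m_n=0$, the sets $U_m$ and $C_m$ for $T^\circ$ meet $\{\tau_n=\pi\}$ in the corresponding sets for $S$. So by Lemma~\ref{lem stalk}, restriction gives isomorphisms
\begin{equation}\label{eq compare}
\Gamma(\BP^{n-1},J^*F(j))\xrightarrow{\ \sim\ }\Gamma(\BP^{n-2},\Psi F(j)),\qquad1\leq j\leq n-1,
\end{equation}
natural in $F$ and compatible with $w_1,\ldots,w_{n-1}$. Both sides are the stalk of $J^*F\in\Sh_{\Lambda_\Sigma}(T^\circ)$ on the open cell $\arg(L_j)$, where this sheaf is constant.

By Propositions~\ref{prop nearby} and~\ref{prop gen}, the stalk of $J^*E_j$ on $\arg(L_{j'})$ vanishes for $j'\neq j$. For $j'=j$ it has endomorphism complex $k$, so it has rank one. Thus, up to shift, the $\Psi E_j$ are the simple diagrams. These generate, so $\Psi$ is an equivalence. Both of its fully faithful factors are then equivalences.
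\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro main}]
Set $\Theta=J^*\Psi^{-1}:\Coh(\BP^{n-2})\to\Coh(\BP^{n-1})$. Under Proposition~\ref{prop nearby}, the set $R_a$ corresponds to the cone in Lemma~\ref{lem point}. So by Proposition~\ref{prop ff}(2), objects in the image of $\Theta$ are supported away from all coordinate points.

Let $p:\BP^{n-1}\setminus\{[e_n]\}\to\BP^{n-2}$ be the projection forgetting $w_n$. It is affine, and hence finite on the support of each such object. By \eqref{eq compare} and the projection formula, $p_*J^*$ and $\Psi$ give the same Beilinson diagrams. Therefore $p_*\Theta\simeq\mathrm{id}$.

Since $p$ is affine, $\Theta\cO(-j)$ is a sheaf in degree zero. It is given by $\cO(-j)$ together with an action of $w_n$, that is, a map $\cO(-j-1)\to\cO(-j)$. This map is a linear form $\ell_j$ in $w_1,\ldots,w_{n-1}$. The image under $\Theta$ of $w_1:\cO(-j-1)\to\cO(-j)$ commutes with the action of $w_n$, so all $\ell_j$ equal a single form $\ell$. Let $i':\BP^{n-2}\to\BP^{n-1}$ be the section $w_n=\ell$ of $p$. We have shown that $\Theta$ and $i'_*$ agree as ordinary functors on the collection $\cO(-1),\ldots,\cO(1-n)$.

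The morphism complexes of this collection are concentrated in degree zero, and sheaves have no negative Ext groups. So the isomorphism lifts to one of dg functors on the collection. Since the collection generates, $\Theta\simeq i'_*$.

Finally, the hyperplane $w_n=\ell$ is the support of $\Theta\cO$, so it contains no coordinate point. All coefficients in its equation are therefore nonzero. Rescaling the $w_a$ turns it into $w_1+\cdots+w_n=0$, and gives the square in the theorem.
\end{proof}

\begin{thebibliography}{FLTZ}

\bibitem[AA]{AA} M. Abouzaid and D. Auroux, {\em Homological mirror symmetry for hypersurfaces in $(\BC^*)^n$}, Geom. Topol. 28 (2024); arXiv:2111.06543.

\bibitem[AAK]{AAK} M. Abouzaid, D. Auroux and L. Katzarkov, {\em Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016).

\bibitem[Be]{Be} A. Beilinson, {\em Coherent sheaves on $\BP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

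\bibitem[Bo]{Bo} A. Bondal, {\em Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).

\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, {\em A categorification of Morelli's theorem}, Invent. Math. 186 (2011).

\bibitem[Ga]{Ga} B. Gammage, {\em Local mirror symmetry via SYZ}, arXiv:2105.12863.

\bibitem[GS]{GS} S. Guillermou and P. Schapira, {\em Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, Lect. Notes Unione Mat. Ital. 15 (2014). Numbering as in arXiv:1106.1576.

\bibitem[J]{J} M. Jeffs, {\em Mirror symmetry and Fukaya categories of singular hypersurfaces}, Adv. Math. 397 (2022); arXiv:2012.09764.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, {\em Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Ku]{Ku} T. Kuwagaki, {\em The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).

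\bibitem[N]{N} D. Nadler, {\em Mirror symmetry for the Landau-Ginzburg $A$-model $M=\BC^n$, $W=z_1\cdots z_n$}, Duke Math. J. 168 (2019), 1--84; arXiv:1601.02977.

\bibitem[N3]{N3} D. Nadler, {\em A combinatorial calculation of the Landau-Ginzburg model $M=\BC^3$, $W=z_1z_2z_3$}, arXiv:1507.08735.

\bibitem[NS]{NS} D. Nadler and V. Shende, {\em Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem[Sh]{Sh} V. Shende, {\em Microlocal category for Weinstein manifolds via the h-principle}, Publ. Res. Inst. Math. Sci. 57 (2021); arXiv:1707.07663.

\bibitem[Ta]{Ta} D. Tamarkin, {\em Microlocal condition for non-displaceability}, in Algebraic and Analytic Microlocal Analysis, Springer, 2018.

\bibitem[Tr]{Tr} D. Treumann, {\em Remarks on the nonequivariant coherent-constructible correspondence for toric varieties}, arXiv:1006.5756.

\bibitem[Z]{Z} P. Zhou, {\em Twisted polytope sheaves and coherent-constructible correspondence for toric varieties}, Selecta Math. 25 (2019); arXiv:1701.00689.

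\end{thebibliography}

\end{document}
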